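\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newcommand{\sub}[1]{\medskip\noindent\textbf{#1}\hspace*{0.5em}}
\newtheorem{Thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathcal K}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\V}{\mathcal V}
\renewcommand{\H}{\mathcal H}
\renewcommand{\O}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\bra}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\supp}{supp}

\title{From strong to norm continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine when a strongly continuous family of arbitrary, possibly non-commuting, operators on a Hilbert bundle is norm continuous in some trivialization. If the operators generate an exact C*-algebra, this happens precisely when the singular values of all $*$-polynomials in them depend continuously on the parameter. This criterion is valid over a given base space if and only if the triviality theorem of Dixmier and Douady is; finite-dimensional spaces and C-spaces are examples.

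\smallskip\noindent
More generally, suppose that the fibers define invertible extensions by compact operators. Then, over any paracompact space, local norm continuous trivializations can be replaced by a global one, which is unique up to homotopy when the base is compact. Invertibility cannot be dropped: property (T) gives a locally constant family over the $2$-sphere which is norm continuous in no trivialization. As applications, we compute the weak homotopy type of closed unitary orbits and answer two questions of Prokhorova on self-adjoint families.
\end{abstract}

\section{Introduction}

Throughout the paper, $H$ is a separable infinite-dimensional complex Hilbert space, $X$ is a paracompact Hausdorff space, and $A$ is a separable unital C*-algebra. We write $B(H)$ and $K(H)$ for the bounded and the compact operators. Representations are unital and act on separable Hilbert spaces, and ``ucp'' means ``unital completely positive''.

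\sub{Families of operators.}
A Hilbert bundle $\H$ over $X$ is a locally trivial bundle with fiber $H$ and strongly continuous unitary transition functions. Such a bundle is always trivial \cite{DD}. A \emph{family of operators} is a uniformly bounded collection of operators $T_x$ on the fibers $\H_x$ such that $T_x$ and $T_x^*$ are strongly continuous in $x$. A \emph{family of representations} is a collection of representations $\pi_x$ of $A$ on $\H_x$ such that each $\pi(a)$ is a family of operators. Any countable set of families of operators fits this description, with $A$ the C*-algebra which they generate.

\sub{Adapted trivializations.}
Strong continuity does not depend on a trivialization, but norm continuity does. Extending the terminology of \cite{Iv,Pr}, we call a trivialization \emph{adapted} to $\pi$ if it makes $\pi(a)$ norm continuous for every $a\in A$.

The existence problem has been studied for one self-adjoint operator. For a projection of infinite rank and corank over a finite-dimensional base, it was solved by Dixmier and Douady \cite{DD}. Ivanov \cite{Iv} and Prokhorova \cite{Pr} treated projections defined modulo compact operators. This covers essentially unitary operators and operators with compact resolvents. Prokhorova asked what happens for other self-adjoint operators. We consider the problem for arbitrary operators, and for countably many of them at once.

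\sub{Base spaces.}
Call $X$ a \emph{Dixmier--Douady space} if every separable continuous field of infinite-dimensional Hilbert spaces over $X$ is trivial. Spaces of finite covering dimension have this property, and the countable product of $2$-spheres does not \cite[Theorems 5 and 6]{DD}. We will see that spaces of locally finite covering dimension have it, and so do C-spaces. Recall that $X$ is a \emph{C-space} if for every sequence of open covers $\mathcal U_n$ there are families $\mathcal U'_n$ of disjoint open sets, refining $\mathcal U_n$, which together cover $X$. Every metrizable space which is a countable union of finite-dimensional subspaces is a C-space \cite[Section 6.3]{En}.

\sub{From strong to norm continuity.}
The singular values of a bounded operator $b$ are
\[ s_k(b)=\inf\{\norm{b-f} : \operatorname{rank} f<k\},\qquad s_\infty(b)=\lim_k s_k(b). \]
The last one is the essential norm. They are unitarily invariant and norm continuous, so they must be continuous along any family which has an adapted trivialization. For exact algebras, in particular for commutative and nuclear ones, there is no other obstruction.

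\begin{Thm}\label{T1}
Let $X$ be a Dixmier--Douady space and $A$ be exact. A family $\pi$ of representations of $A$ admits an adapted trivialization if and only if the function $x\mapsto s_k(\pi_x(a))$ is continuous for all $a\in A$ and $1\le k\le\infty$.

Conversely, if this criterion is valid over a space $X$ for $A=\C^2$, then $X$ is a Dixmier--Douady space.
\end{Thm}

The closest earlier results concern continuous fields of C*-algebras. Haagerup and R{\o}rdam \cite{HR} realized the rotation algebras by norm continuous paths of unitaries. Blanchard and Kirchberg \cite{Bl} proved that every separable exact continuous field over a compact metrizable space has a norm continuous faithful realization; see also \cite{KP,GPSS}. These theorems construct new representations. Theorem \ref{T1} keeps the given ones, together with their multiplicities.

If $X$ is compact, metrizable and finite-dimensional, and no $\pi_x(A)$ contains a non-zero compact operator, then Theorem \ref{T1} is close to a combination of \cite{Bl} with absorption theorems of the type proved in \cite{PPV}. The main new difficulty comes from compact operators. Summands of finite multiplicity can be twisted by arbitrary vector bundles, and infinitely many such twists have to be handled at once.

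\sub{Semisplit representations.}
For a representation $\rho$ on $H$ put $J=\rho^{-1}(K(H))$. Call $\rho$ \emph{semisplit} if there is a ucp map $\theta\colon A\to B(H)$ which vanishes on $J$ and agrees with $\rho$ modulo compact operators. Equivalently, $\rho$ defines an invertible element of $\operatorname{Ext}(A/J)$ \cite{Ar}. This is obvious if $\rho(A)$ contains no non-zero compact operators. It also holds if $\rho(A)$ is exact, by theorems of Kirchberg and Effros--Haagerup; see \cite[Chapter 9]{BO} and \cite{EH}.

Call a family $\pi$ \emph{orbit continuous} if for every $y\in X$, finite $F\subset A$ and $\eps>0$, and for every $x$ close enough to $y$, there is a unitary $u\colon\H_y\to\H_x$ with $\norm{\pi_x(a)-u\pi_y(a)u^*}<\eps$ for $a\in F$. No continuity of $u$ in $x$ is required.

\begin{Thm}\label{T2}
Let $\pi$ be a family of semisplit representations of $A$, which need not be exact.
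\begin{itemize}
\item[(a)] Over a Dixmier--Douady space, $\pi$ admits an adapted trivialization if and only if it is orbit continuous.
\item[(b)] Over any paracompact space, if $\pi$ admits adapted trivializations locally, then it admits one globally.
\item[(c)] Over a compact space, any two adapted trivializations are homotopic through adapted trivializations.
\end{itemize}
\end{Thm}

\sub{An obstruction.}
The hypothesis of Theorem \ref{T2} is not an artifact of the proof. For block diagonal representations it is even necessary.

\begin{Thm}\label{T3}
\textup{(a)} There is a family of operators $T$ over $S^2$ which is constant in suitable local trivializations, but is norm continuous in no global trivialization.

\textup{(b)} Let $\rho$ be a representation on $H$ which is a direct sum of finite-dimensional ones. Then $\rho$ is semisplit if and only if every family of representations unitarily equivalent to $\rho$, over a compact metrizable C-space, admits an adapted trivialization.
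\end{Thm}

Taking real and imaginary parts of $T$, we see that the local-to-global principle holds for one self-adjoint operator and fails for two. The example uses the representations from which Wassermann \cite{Wa} built non-invertible extensions.

\sub{Unitary orbits.}
For a representation $\rho$ on $H$, the algebra $\rho(A)\cap K(H)$ is a direct sum of elementary algebras $K(H_i)$, each acting with a finite multiplicity $m_i$. Let $\O$ be the closure of the unitary orbit of $\rho$ in the point-norm topology. Hadwin proved that $\O$ is path connected; see \cite{HL}. Theorem \ref{T2} yields all its homotopy groups.

\begin{Thm}\label{T4}
If $\rho$ is semisplit, then $\O$ is weakly homotopy equivalent to $\prod_i BU(m_i)$.
\end{Thm}

For example, the closed unitary orbit of a normal operator has one factor $BU(m)$ for each isolated eigenvalue of finite multiplicity $m$. The closed orbit of the unilateral shift is weakly equivalent to $\C P^\infty$.

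\sub{Self-adjoint operators.}
A family $\A$ of unbounded self-adjoint operators is \emph{graph continuous} if $(\A+i)^{-1}$ is norm continuous. It is \emph{Riesz continuous} if $\A(1+\A^2)^{-1/2}$ is norm continuous. The next theorem answers the two questions raised in the introduction of \cite{Pr}.

\begin{Thm}\label{T5}
Let $\A$ be a family of self-adjoint operators, bounded or not, on the fibers of $\H$. Each of the following conditions implies that $\A$ is Riesz continuous in some global trivialization.
\begin{itemize}
\item[(a)] $\A$ is Riesz continuous in suitable local trivializations.
\item[(b)] $X$ is a Dixmier--Douady space, $\A$ is graph continuous in suitable local trivializations, and every $\A_x$ is unbounded both above and below.
\end{itemize}
\end{Thm}

No Fredholm or compactness assumption is made here. The unboundedness in (b) cannot be replaced by the assumption that the operators are Fredholm and neither essentially positive nor essentially negative; see Section \ref{s:appl}.

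\sub{Pseudodifferential operators.}
Consider the bundle of fiberwise $L^2$-spaces of a fibration with closed fibers. A continuous family of classical pseudodifferential operators of order zero is norm continuous in the local trivializations coming from the fibration. In each fiber such operators generate an exact algebra. By Theorem \ref{T2}(b), one global trivialization makes any countable set of uniformly bounded families of this kind norm continuous, including multiplication operators.

\section{Preliminaries}

\sub{Conventions.}
We fix a trivialization $\H=X\times H$, and norm continuity refers to it unless stated otherwise. The standard bases of $H$ and $\ell^2$ are denoted by $e_1,e_2,\dots$, and $P_N$ is the projection onto the first $N$ basis vectors.

Let $\K$ denote the bounded norm continuous families of compact operators. They form a closed ideal in the C*-algebra of all families, and they are norm continuous in \emph{every} trivialization. By Kuiper's theorem \cite{Ku}, norm continuous families of unitaries on $H$ are null-homotopic, and the range of a norm continuous family of infinite rank projections has a norm continuous trivialization.

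For every open cover of $X$ there is a countable locally finite open cover $(X_n)$ such that each $X_n$ is a disjoint union of open sets, each contained in a member of the given cover \cite[Chapter 4]{Hu}. We call $(X_n)$ a \emph{Milnor cover}. Then $(f_n)$ denotes a partition of unity with $\supp f_n\subset X_n$.

\sub{Defects.}
Fix self-adjoint contractions $a_1=1,a_2,\dots$ in $A$ with dense linear span and $\norm{a_j}\to0$. For a bounded linear map $\phi$ defined on $A$ put
\[ |\phi|=\sup_j\norm{\phi(a_j)}. \]
On bounded sets of maps this norm defines the point-norm topology. If Hilbert spaces $E,F$ carry ucp maps $\alpha,\beta$ of $A$, the \emph{defect} of an operator $V\colon E\to F$ is the map
\[ \partial V\colon a\mapsto V\alpha(a)-\beta(a)V. \]
It obeys the Leibniz rule, and $|\partial V^*|=|\partial V|$. The space $H$ carries $\pi_x$. A subspace carries the compression, and $F^\infty=F\otimes\ell^2$ carries $\beta^\infty=\beta\otimes1$. For families, all estimates are understood pointwise on $X$.

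Let $\delta(\alpha,\beta)$ be the infimum of $|\partial V|$ over isometries $V\colon E\to F^\infty$, and put
\[ D(\alpha,\beta)=\max\{\delta(\alpha,\beta),\delta(\beta,\alpha)\}. \]
Both satisfy the triangle inequality, and $\delta(\bigoplus\alpha_i,\beta)\le\sup\delta(\alpha_i,\beta)$ for countable sums.

We use Voiculescu's theorem \cite{Vo,Ar} in the following form. If $\alpha,\beta$ are representations and $\alpha$ vanishes on $\beta^{-1}(K(F))$, then there are isometries $E\to F$ whose defect is compact-valued and arbitrarily small. In particular, $\delta(\alpha,\beta)=0$ for representations with $\ker\beta\subset\ker\alpha$.

\begin{lem}\label{l:stine}
For every $\eps>0$ there is $\eta>0$ with the following property. Let $\alpha$ be a representation on $E$, let $q$ be a projection on $E$, and let $\theta\colon A\to B(E)$ be a ucp map vanishing on an ideal $J$, with $|(\theta-\alpha)q|<\eta$. Then there is an isometry $W$ from $E$ into a representation vanishing on $J$ such that $|(\partial W)q|<\eps$.
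\end{lem}

\begin{proof}
Let $\theta=W^*\Sigma W$ be a Stinespring dilation over $A/J$, and put $\Delta=\theta-\alpha$. For $a=a^*$,
\begin{equation}\label{e:stine}
\partial W(a)^*\,\partial W(a)=\Delta(a^2)-\alpha(a)\Delta(a)-\Delta(a)\alpha(a).
\end{equation}
Compress by $q$. The map $\Delta q$ has norm at most $2$, and $\norm{a_j^2}\to0$. Hence $\sup_j\norm{\Delta(a_j^2)q}$ is small when $|\Delta q|$ is small.
\end{proof}

\begin{lem}\label{l:patch}
Let $\alpha,\beta$ be families of ucp maps on $E,F$, and let $c$ be a family of operators on $E$. Suppose that $c$, $c\alpha$ and $\beta$ are norm continuous. Let $\eps$ be a positive continuous function on $X$. If for each point there is an isometry $W\colon E\to F^\infty$ with $|\partial(Wc)|<\eps$ at that point, then there is a norm continuous family of such isometries.
\end{lem}

\begin{proof}
For constant $W$ the defect $\partial(Wc)$ is norm continuous. So there are locally constant solutions $W_n$ on the sets of a Milnor cover. Take $W=\sum f_n^{1/2}W_n\otimes e_n$. The summands, and also their defects, have orthogonal ranges.
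\end{proof}

\begin{lem}\label{l:shift}
Let $V\colon E^\infty\to F$ be a family of isometries, and let $s$ be the unilateral shift on $\ell^2$. Then
\[ U_V\colon F\oplus E\to F,\qquad U_V(\zeta,\xi)=\zeta+V(1\otimes(s-1))V^*\zeta+V(\xi\otimes e_1) \]
is a family of unitaries, and $|\partial U_V|\le5|\partial V|$. If $V$ is norm continuous, then so is $U_V$. If $\partial V$ takes values in $\K$, then so does $\partial U_V$.
\end{lem}

\begin{proof}
The operator $U_V$ is the identity on $(\Ran V)^\perp$. It shifts $\Ran V$ and puts $E$ into the vacant place. The remaining claims follow from the formula, since $1\otimes s$ has zero defect.
\end{proof}

In particular, an isometry $V\colon E\to F$ gives, via $V\otimes1$, a unitary $F^\infty\oplus E\to F^\infty$ with defect at most $5|\partial V|$.

\sub{Cutoffs.}
A \emph{cutoff} is a norm continuous family $k$ of diagonal operators on $H$ such that $0\le k\le P_M$ for some locally bounded function $M$ on $X$. We write $k\ll k'$ if $kk'=k$.

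\begin{lem}\label{l:cutoff}
For every locally bounded function $N$ and positive continuous function $\eps$ there is a cutoff $k\ge P_N$ with $|\partial k|<\eps$.
\end{lem}

\begin{proof}
For every $y$ and $N_0$, the convex hull of $\{P_m: m\ge N_0\}$ contains an approximate unit of $K(H)$ which is quasicentral for $\pi_y(A)$ \cite{Ar}. The defect of a constant finite rank operator is norm continuous. So there are local solutions, and a partition of unity combines them.
\end{proof}

In particular, any cutoff is $\ll$ a cutoff with arbitrarily small defect. If $R\colon[0,1]\to B(\ell^2)$ is continuous, then polynomial approximation shows that $|\partial R(k)|\to0$ as $|\partial k|\to0$, uniformly over positive contractions $k$. Here $R(k)$ acts on $H\otimes\ell^2$. The same applies to $k^{1/2}$.

\section{Controlled families}

Put $J_x=\pi_x^{-1}(K(H))$, and let $\dot\pi_x$ be any representation with kernel $J_x$. Call $\pi$ \emph{controlled} if the following holds for every $y\in X$.
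\begin{itemize}
\item[(C1)] $D(\dot\pi_x,\dot\pi_y)\to0$ as $x\to y$.
\item[(C2)] For every $\eta>0$ there is $N$ such that, for each $x$ close enough to $y$, some ucp map $\theta_x\colon A\to B(H)$ vanishes on $J_y$ and satisfies $|(\theta_x-\pi_x)(1-P_N)|<\eta$.
\end{itemize}
We will repeatedly use the fact that strong convergence implies norm convergence for projections of a fixed finite rank.

\begin{prop}\label{p:orb}
An orbit continuous family of semisplit representations is controlled.
\end{prop}

\begin{proof}
All limits below are taken over pairs $(x,u)$, with $u$ unitary, such that $x\to y$ and $|\pi_x-u\pi_yu^*|\to0$. Compose $\pi_x$ and $u\pi_yu^*$ with a faithful representation of the separable algebra which they generate in the Calkin algebra. This gives $D(\dot\pi_x,\dot\pi_y)\le|\pi_x-u\pi_yu^*|$, and hence (C1).

Let $\theta$ be as in the definition of semisplitness of $\pi_y$. Let $r_\infty$ be the projection onto the closed span of $\pi_y(J_y)H$. It commutes with $\pi_y$, and $(1-r_\infty)\pi_y$ vanishes on $J_y$. Replacing $\theta$ by $r_\infty\theta r_\infty+(1-r_\infty)\pi_y$, we may assume that $\theta-\pi_y=(\theta-\pi_y)r_\infty$. The algebra $\pi_y(J_y)$ has an approximate unit of finite rank projections. So there is such a projection $r=\pi_y(z)$ with $|(\theta-\pi_y)(1-r)|<\eta/4$.

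Now $\pi_x(z)-uru^*\to0$ in norm, and $\pi_x(z)\to r$ strongly. Hence $uru^*\to r$ strongly, and therefore in norm. Choose $N$ with $\norm{r(1-P_N)}<\eta/4$, and put $\theta_x=u\theta u^*$. Then $\limsup|(\theta_x-\pi_x)(1-P_N)|\le3\eta/4$.
\end{proof}

\begin{prop}\label{p:exact}
If $A$ is exact and all functions $s_k(\pi_x(a))$, $1\le k\le\infty$, are continuous, then $\pi$ is controlled.
\end{prop}

\begin{proof}
We first show that for $z\in J_y$,
\begin{equation}\label{e:tail}
\lim_{N\to\infty}\ \limsup_{x\to y}\ \norm{\pi_x(z)(1-P_N)}=0.
\end{equation}
Take $t>0$ outside the spectrum of the compact operator $\pi_y(z^*z)$, and let $m$ be the number of its eigenvalues above $t$. By continuity of $s_m$ and $s_{m+1}$, for $x$ near $y$ the spectrum of $\pi_x(z^*z)$ misses a fixed neighborhood of $t$, and its spectral projection $r_x$ for $(t,\infty)$ has rank $m$. So $r_x$ is strongly continuous, hence norm continuous. Since $\norm{\pi_x(z)(1-r_x)}\le t^{1/2}$ and $t$ can be arbitrarily small, \eqref{e:tail} follows.

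By Kirchberg's theorems \cite[Chapter 9]{BO}, $A/J_y$ is exact, and every finite-dimensional operator system in $A/J_y$ has a ucp lift to $A$. Given $0<\eta<1$, let $\lambda$ be such a lift on the span of the images of those $a_j$ with $\norm{a_j}\ge\eta/3$. For a representation $\gamma$, extend $\gamma\circ\lambda$ to a ucp map $\theta$ on $A/J_y$ by Arveson's theorem. For these $a_j$ we have $(\theta-\gamma)(a_j)=\gamma(z_j)$, where $z_j\in J_y$ does not depend on $\gamma$. The other $a_j$ contribute at most $2\eta/3$ to $|\theta-\gamma|$.

Taking $\gamma=\pi_x$ and using \eqref{e:tail}, we get (C2). Taking $\gamma=\dot\pi_x$ and using $\norm{\dot\pi_x(z_j)}\to0$ together with Lemma \ref{l:stine}, we get $\delta(\dot\pi_x,\dot\pi_y)\to0$.

It remains to prove that $\delta(\dot\pi_y,\dot\pi_x)\to0$. By exactness of $A/J_y$, the representation $\dot\pi_y$ is approximated by compositions $\beta\circ\alpha$ of ucp maps, where $\alpha\colon A\to M_n(\C)$ vanishes on $J_y$. By Lemma \ref{l:stine}, it suffices to find ucp maps $\alpha_x\to\alpha$ vanishing on $J_x$.

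The quotient seminorms of $M_n(A)$ modulo $M_n(J_x)$ converge pointwise to the one modulo $M_n(J_y)$. Indeed, every cluster point is a C*-seminorm with kernel $M_n(J_y)$. These seminorms determine the support functions of the compact convex sets $C_x$ of states vanishing on $M_n(J_x)$. By the Hahn--Banach theorem, each point of $C_y$ is therefore a weak* limit of points of $C_x$. Positive functionals on $M_n(A)$ correspond to completely positive maps $A\to M_n(\C)$. So we obtain completely positive maps $\alpha_x\to\alpha$ vanishing on $J_x$. Conjugation by $\alpha_x(1)^{-1/2}$ makes them unital.
\end{proof}

\sub{The plan.}
For a controlled family we construct a norm continuous family $\sigma$ with $\ker\sigma_x=J_x$ (Section \ref{s:model}). We then show that $\pi$ absorbs $\sigma$ modulo $\K$ (Section \ref{s:abs}); this is the only step that involves the base space. Finally, we construct a trivialization adapted to $\pi\oplus\sigma$ (Section \ref{s:cut}).

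\section{A norm continuous model}\label{s:model}

For exact fields over compact metrizable spaces, the next result is contained in \cite{Bl}. Our proof obtains projections from scaling elements. This device is due to Blackadar and Cuntz \cite{BC}, and it is also used for ideal-related embedding theorems; see \cite{Ga}.

\begin{prop}\label{p:model}
If $\pi$ satisfies \textup{(C1)}, then there is a norm continuous family of representations $\sigma_x$ on a fixed Hilbert space $S$ such that $\ker\sigma_x=J_x$.
\end{prop}

\begin{proof}
\emph{Approximate models.} Fix $\eps>0$. By (C1), on the sets $X_n$ of a Milnor cover there are locally constant families of representations $\rho_n$, of infinite multiplicity, on spaces $G_n$, with $D(\rho_n,\dot\pi_x)<\eps$. We may assume that $G_m=\bigoplus_{n\ge0}G_{mn}$, where each $G_{mn}$ is a fixed reducing subspace carrying a copy of $\rho_m^\infty$. Over $X_m\cap X_n$ choose locally constant isometries $v_{mn}\colon G_n\to G_{mn}$ with $|\partial v_{mn}|<2\eps$. Choose functions $g_n\colon X\to[0,1]$ supported in $X_n$ and equal to $1$ on $\supp f_n$. On $G=\bigoplus G_n$ put
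\[ g=\bigoplus g_n,\qquad w=\bigl(f_m^{1/2}g_n^{1/2}v_{mn}\bigr)_{m,n}. \]
At a point $x$, these operators involve only those $G_n$ with $x\in X_n$. Defects refer to the sum $\rho$ of the corresponding $\rho_n$.

The subspaces $G_{mn}$ are mutually orthogonal. Hence $w^*w=g$ and $|\partial w|\le2\eps$. Also $gw=w$. It follows that $v=w+(1-g)^{1/2}$ is an isometry, and that $p=1-vv^*$ is a norm continuous projection with $|\partial p|\le4\eps$. It vanishes on $G_n$ where $g_n=0$. It is the identity on $G_{m0}$ where $f_m>0$.

Therefore the compression $T$ of $\rho$ to $\Ran p$ is a norm continuous family of ucp maps. The inclusion of $\Ran p$ gives $\delta(T_x,\dot\pi_x)\le5\eps$, and the inclusion of $G_{m0}$ gives $\delta(\dot\pi_x,T_x)\le\eps$. By Kuiper's theorem we may regard $T$ as acting on $H$.

\emph{Comparison of models.} Let $T,T'$ be norm continuous families of ucp maps with $D(T_x,T'_x)<\eps$ for all $x$. Lemma \ref{l:patch}, with $c=1$, gives a norm continuous isometry from $T^\infty$ into $T'^\infty$ with defect at most $\eps$. By Lemma \ref{l:shift}, there is a norm continuous unitary from $T^\infty\oplus T'^\infty$ to $T'^\infty$ with defect at most $5\eps$. By symmetry, there is a norm continuous unitary from $T^\infty$ to $T'^\infty$ with defect at most $10\eps$.

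\emph{The limit.} Take approximate models $T^{(j)}$ with $D(T^{(j)}_x,\dot\pi_x)<2^{-j}$. After amplification and successive conjugation they converge uniformly to a norm continuous family $\sigma$ of ucp maps, and $D(\sigma_x,\dot\pi_x)=0$. Thus $\sigma_x$ is intertwined with a representation by isometries of arbitrarily small defect. So it is multiplicative, and its kernel is $J_x$.
\end{proof}

We fix such a family and replace it by $\sigma^\infty$. Then any countable direct sum of copies of $(S,\sigma)$ is identified with $(S,\sigma)$ by a constant unitary.

\section{Absorption}\label{s:abs}

Consider the following condition on the base space.
\begin{itemize}
\item[(S)] Each point has a closed neighborhood over which every separable continuous field of infinite-dimensional Hilbert spaces has a nowhere vanishing section.
\end{itemize}
Dixmier--Douady spaces obviously satisfy (S). In this section we assume that $\pi$ satisfies (C1), and that \emph{either $X$ satisfies \textup{(S)} or $\pi$ admits adapted trivializations locally}. The overall scheme is that of \cite{Vo,Ka,PPV}.

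Finitely many conditions $\norm{\kappa_i\xi}<\eta$, with $\kappa_i\in\K$, follow from the single condition for $\kappa=(\sum\kappa_i^*\kappa_i)^{1/2}$. In particular, given $V\in\K$, one such condition makes $|V^*\pi\xi|$ small, since only finitely many $a_j$ matter.

\begin{lem}\label{l:state}
Let $\omega$ be a state vanishing on $J_y$, and let $\eps>0$. There is a closed neighborhood $Y$ of $y$ such that, for all $\kappa\in\K$ and $\eta>0$, some unit section $\xi$ of $\H$ over $Y$ satisfies
\[ |\bra{\pi\xi,\xi}-\omega|<\eps,\qquad\norm{\kappa\xi}<\eta. \]
\end{lem}

\begin{proof}
The states for which this holds with every $\eps$ form a weak* closed set. This set is also convex. Indeed, given $\omega_1$ and $\omega_2$, choose $\xi_1$ and extend it to a bounded section over $X$. Then choose $\xi_2$ so that $|\bra{\pi\xi_2,\xi_1}|$ is as small as we like, and normalize $t^{1/2}\xi_1+(1-t)^{1/2}\xi_2$. So we may assume that $\omega$ is pure.

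By excision \cite{AAP}, there is a positive contraction $h\in A$ with $\omega(h)=1$ and with $\sup_j\norm{h(a_j-\omega(a_j))h}$ arbitrarily small. Hence we can choose $h$ and $0<\gamma<1$ so that the first inequality holds for every unit vector with $\bra{\pi_x(h)\xi,\xi}\ge1-\gamma$. Note that $\norm{\dot\pi_y(h)}=1$.

Suppose that (S) holds. By (C1), $\norm{\dot\pi_x(h)}>1-\gamma$ on an open set $U\ni y$, which we take inside the neighborhood given by (S). Let $Y\subset U$ be a closed neighborhood of $y$. Let $g\colon X\to[0,1]$ vanish on $Y$ and equal $1$ outside $U$. Given $\kappa$ and $\eta$, use functional calculus to find a positive contraction $k\in\K$ with $\norm{\kappa(1-k)}<\eta(1-\gamma)^{1/2}$. Put
\[ b=\bigl((1-k)\pi(h)(1-k)-(1-\gamma)\bigr)_+ . \]
This operator has infinite rank over $U$. So the closures of the ranges of $b\oplus g$ in $H\oplus H$ form a separable continuous field of infinite-dimensional spaces. By (S) we get a unit section $\zeta$ over $Y$ with values in $\overline{\Ran b}$. It satisfies $\bra{\pi(h)(1-k)\zeta,(1-k)\zeta}\ge1-\gamma$. The normalization of $(1-k)\zeta$ is the required section.

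Suppose instead that there is an adapted trivialization near $y$, and work in it. Choose $Y$ so that $\norm{\pi_x(h)-\pi_y(h)}<\gamma/2$ on $Y$. Choose an orthonormal sequence $\zeta_j$ in the spectral subspace of $\pi_y(h)$ for $[1-\gamma/2,1]$. Let $O_j$ be the set of $x\in Y$ at which $\kappa_x$ has norm less than $\eta$ on the closed span of $\zeta_j,\zeta_{j+1},\dots$. These open sets cover $Y$. If $(g_j)$ is a subordinate partition of unity, then $\xi=\sum g_j^{1/2}\zeta_j$ is the required section.
\end{proof}

\begin{lem}\label{l:finite}
Let $d$ be a cutoff on $S$, let $\kappa\in\K$, and let $0<\eps<1$. There is $V\colon S\to H$ in $\K$ such that $|V^*\pi V-d\sigma d|\le\eps$ and $\norm{\kappa V}\le\eps$.
\end{lem}

\begin{proof}
Near a point $y$ we have $d=dP_N$ for some $N$. The formula
\[ \omega(b)=\sum_{i,j\le N}\bra{d_y\sigma_y(b_{ij})d_ye_j,e_i} \]
defines a positive functional on $M_N(A)$ vanishing on $M_N(J_y)$. The assumptions of this section pass to the family of representations of $M_N(A)$ on $H^N$. Apply Lemma \ref{l:state} to $\omega/\norm\omega$, and define $V=VP_N$ by $Ve_j=\norm\omega^{1/2}\xi_j$; if $\omega=0$, put $V=0$. We obtain a neighborhood of $y$ over which $|V^*\pi V-d\sigma d|<\eps/2$ can be achieved with $\kappa'V$ arbitrarily small, for any prescribed $\kappa'\in\K$.

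Take a Milnor cover for these neighborhoods. Choose such operators $V_n$ over $X_n$ inductively, so that $\norm{\kappa V_n}<8^{-n}\eps$ and $|f_m^{1/2}V_m^*\pi V_n|<8^{-n}\eps$ for $m<n$. Put $V=\sum f_n^{1/2}V_n$. The diagonal terms of $V^*\pi V$ form a convex combination, which is within $\eps/2$ of $d\sigma d$. The other terms contribute at most $2\eps\sum(n-1)8^{-n}<\eps/2$.
\end{proof}

\begin{prop}\label{p:abs}
There is a family of unitaries $U\colon H\oplus S\to H$ whose defect takes values in $\K$.
\end{prop}

\begin{proof}
Apply Lemma \ref{l:cutoff} to $\sigma$. We get cutoffs $0=k_0\ll k_1\ll\cdots$ on $S$, with $k_n\ge P_n$, such that $d_n=(k_n-k_{n-1})^{1/2}$ satisfy $\sum_n\sup_X|\partial d_n|<\infty$. Put $\eps_n=8^{-n}$. By Lemma \ref{l:finite}, choose $V_n\in\K$ inductively so that
\[ |V_n^*\pi V_n-d_n\sigma d_n|\le\eps_n,\qquad\norm{P_nV_n}\le\eps_n,\qquad|V_m^*\pi V_n|\le\eps_n/n\quad(m<n). \]
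Let $V_I=\sum_{n\in I}V_n$ for a finite set $I$. Since $a_1=1$, we have $\norm{V_I^*V_I-\sum_{n\in I}d_n^2}\le3\sum_{n\in I}\eps_n$. Thus the $V_I$ are uniformly bounded. Moreover, $d_ne_j=0$ and $\norm{V_n^*e_j}\le\eps_n$ for $n>j$. So $V=\sum V_n$ and its adjoint converge on each basis vector, uniformly on $X$, and $V$ is a family of operators.

At each $a_j$, the right hand side of
\[ V^*\pi V-\sigma=\sum_n(V_n^*\pi V_n-d_n\sigma d_n)+\sum_{m\ne n}V_m^*\pi V_n-\sum_nd_n\,\partial d_n \]
converges in the norm of $\K$. Hence $V^*\pi V-\sigma$ takes values in $\K$. Also $\norm{V^*V-1}\le3/7$. Replacing $V$ by $V(V^*V)^{-1/2}$, we may assume that $V$ is an isometry. By the identity \eqref{e:stine}, $\partial V$ takes values in $\K$. Since $S=S^\infty$, Lemma \ref{l:shift} applies.
\end{proof}

\section{Cutting into blocks}\label{s:cut}

In this section $\pi$ is controlled and $X$ is any paracompact space. The idea is to cut $H$ into finite-dimensional shells, on each of which $\pi$ is norm continuous. The cuts are made by cutoffs, which are not projections. However, far from the center a shell can be copied into $S$, and an Eilenberg swindle then turns the cutoff into a projection on $H\oplus S$. The resulting blocks approach $\sigma$, so no equicontinuity of the shells is needed. The passage to asymptotically central compact operators is reminiscent of the localization picture of KK-theory \cite{DWW}.

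\sub{Copying tails into $S$.}
Fix $y$ and $\eps>0$. By (C2) and Lemma \ref{l:stine}, there is $N$ such that for each $x$ near $y$ some isometry $W$, from $H$ into a representation $\Sigma$ vanishing on $J_y$, satisfies $|(\partial W)(1-P_N)|<\eps/2$. By (C1), $\delta(\Sigma,\sigma_x)\le\delta(\dot\pi_y,\dot\pi_x)\to0$. We can therefore compose $W$ with an isometry into $S$.

Passing to a locally finite cover, we obtain for every positive continuous function $\eps$ a locally bounded function $N_\eps$ such that
\begin{equation}\label{e:N}
\text{at each point, some isometry $W\colon H\to S$ satisfies $|(\partial W)(1-P_{N_\eps})|<\eps$.}
\end{equation}
Any larger locally bounded function has the same property. The constants in $O(\cdot)$ below are absolute.

\begin{lem}\label{l:copy}
Let $c$ be a family of positive contractions on $H$ with $cP_{N_\eps}=0$ and $|\partial c|<\eps$. Suppose that $c$ and $c\pi$ are norm continuous in some trivialization of $\H$. Then, with respect to that trivialization:
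\begin{itemize}
\item[(a)] there is a norm continuous isometry $W\colon H\to S$ with $|\partial(Wc)|<2\eps$;
\item[(b)] if $q$ is a norm continuous projection on $H\oplus S$ with $(c\oplus1)q=q$ and $|\partial q|=O(\eps)$, then there is a norm continuous unitary $\Ran q\oplus S\to S$ with defect $O(\eps)$.
\end{itemize}
\end{lem}

\begin{proof}
Since $\partial(Wc)=(\partial W)c+W\partial c$, part (a) follows from \eqref{e:N} and Lemma \ref{l:patch}. The operator $(Wc\oplus1)q$ is an isometry from $\Ran q$ to $S\oplus S=S$ with defect $O(\eps)$. Lemma \ref{l:shift} gives (b).
\end{proof}

\sub{One cut.}
Fix a projection $\Pi$ on $\ell^2$ of infinite rank and corank. Fix a norm continuous path $Q(t)$ of projections on $\C\oplus\ell^2$ from $Q(0)=0\oplus\Pi$ to $Q(1)=1\oplus\Pi$. The function $R(t)=Q(t)-(t\oplus\Pi)$ vanishes at $t=0$ and $t=1$.

\begin{lem}\label{l:cut}
Let $k$ be a cutoff with $|\partial k|,|\partial R(k)|<\eps$. Let $c$ be a cutoff as in Lemma \ref{l:copy}, equal to $1$ on all basis vectors where $0<k<1$. Then there is a family of projections $p$ on $H\oplus S$ such that $|\partial p|=O(\eps)$, $p=1$ on $\ker(1-k)\subset H$, and $p=0$ on $\ker k\subset H$. Moreover, $p$ and $p(\pi\oplus\sigma)$ are norm continuous in every trivialization of $\H$.
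\end{lem}

\begin{proof}
Take $W$ from Lemma \ref{l:copy}(a), and write $S\otimes\ell^2$ in place of $S$. Put
\[ \Psi=1\oplus(Wc\otimes1)\colon H\otimes(\C\oplus\ell^2)\to H\oplus(S\otimes\ell^2), \]
\[ p=\bigl(k\oplus(1\otimes\Pi)\bigr)+\Psi R(k)\Psi^*. \]
This family is norm continuous, and $|\partial p|=O(\eps)$ by the Leibniz rule.

At a given point, let $L\subset H$ be spanned by the basis vectors where $0<k<1$. The operator $R(k)$ is supported on $L\otimes(\C\oplus\ell^2)$, and $\Psi$ maps this space isometrically onto $M=L\oplus(WL\otimes\ell^2)$. The space $M$ reduces both summands of $p$. On $M$, the operator $p$ is unitarily equivalent to the restriction of $Q(k)$. On $M^\perp$ it equals $k\oplus(1\otimes\Pi)$, which is a projection there. So $p$ is a projection with the stated values on $\ker k$ and $\ker(1-k)$.

Since $p$ vanishes on $\ker k$, all its matrix entries involving $H$ lie in $\K$. This proves the last assertion.
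\end{proof}

\begin{prop}\label{p:straight}
The family $\pi\oplus\sigma$ admits an adapted trivialization.
\end{prop}

\begin{proof}
Choose cutoffs $k_{-1}\ll k_0\ll k_1\ll\cdots$ such that $k_n\ge P_N$ for $N=\max(n,N_{2^{-n}})$. Put $c_n=(k_{n+1}-k_{n-2})^{1/2}$. If the defects of the $k_n$ decrease fast enough, then Lemma \ref{l:cut} applies to $k_n$ and $c_n$ with $\eps=2^{2-n}$, for every $n\ge1$. It gives projections $p'_n$ on $H\oplus S_n$, where the $S_n$ are copies of $S$. On $H\oplus\bigoplus S_n$ put
\[ p_n=p'_n\oplus1_{S_1\oplus\dots\oplus S_{n-1}},\qquad q_1=p_1,\qquad q_n=p_n-p_{n-1}, \]
where $p_n$ is extended by zero. Since $k_n\ll k_{n+1}$, the $p_n$ increase. They converge strongly to $1$, uniformly on $X$, and $|\partial p_n|=O(2^{-n})$.

For $n\ge2$, the range of $q_n$ lies in $H\oplus S_{n-1}\oplus S_n$. It is orthogonal to $\ker k_n$ and to $\ker(1-k_{n-1})$. On basis vectors where $k_n>0$ and $k_{n-1}<1$ we have $c_n=1$. Thus $(c_n\oplus1)q_n=q_n$. With new copies $S'_n$ of $S$, Lemma \ref{l:copy}(b) gives norm continuous unitaries
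\[ u_n\colon\Ran q_n\oplus S'_n\to S,\qquad|\partial u_n|=O(2^{-n}). \]
For $n=1$ take any norm continuous unitary $u_1$, by Kuiper's theorem.

The sum $u=\bigoplus u_n$ is a unitary from $H\oplus\bigoplus S_n\oplus\bigoplus S'_n=H\oplus S$ to $S^\infty$. Both $u$ and $u^*$ are strongly continuous, because on a dense set of constant vectors only finitely many $u_n$ are involved. We claim that $B=u(\pi\oplus\sigma)u^*$ is norm continuous.

Let $F_n$ be the projection onto the first $n$ summands of $S^\infty$. Then $|[F_n,B]|=O(2^{-n})$, and for $n\ge2$ the $n$-th diagonal block of $B$ equals $\sigma+O(2^{-n})$. Summing the off-diagonal terms $(F_m-F_{m-1})B(1-F_m)$ and their adjoints over $m\ge n$, we get
\[ B=F_nBF_n+(1-F_n)\sigma^\infty+O(2^{-n}). \]
The term $F_nBF_n$ is norm continuous, since $p_n(\pi\oplus\sigma)$ and $u_1,\dots,u_n$ are. So $B$ is a uniform limit of norm continuous families.
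\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}

\sub{Existence.}
Suppose that $\pi$ is controlled, and that either $X$ satisfies (S) or $\pi$ has adapted trivializations locally. Let $U$ and $u$ be given by Propositions \ref{p:abs} and \ref{p:straight}. Then $U^*\pi U-(\pi\oplus\sigma)$ takes values in $\K$, so it is norm continuous in every trivialization. Hence $uU^*$ is adapted to $\pi$.

Together with Proposition \ref{p:exact}, this proves the criterion of Theorem \ref{T1} for every space satisfying (S). A family with local adapted trivializations is orbit continuous. So Proposition \ref{p:orb} gives parts (a) and (b) of Theorem \ref{T2}.

\sub{The converse in Theorem \ref{T1}.}
Let $\E$ be a separable continuous field of infinite-dimensional Hilbert spaces over $X$. By the stabilization theorem \cite[Theorem 4]{DD}, its direct sum with the constant field $\ell^2$ is trivial. The projection onto $\E$ has infinite rank and corank, so it defines a family of representations of $\C^2$ with constant singular values. If the criterion is valid, this projection is norm continuous in some trivialization. Then $\E$ is trivial by Kuiper's theorem. \qed

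\medskip
In particular, (S) is equivalent to being a Dixmier--Douady space.

\begin{prop}
C-spaces and spaces of locally finite covering dimension are Dixmier--Douady spaces.
\end{prop}

\begin{proof}
It suffices to check (S). In the second case it follows from \cite[Theorem 5]{DD}.

Let $\E$ be a field with infinite-dimensional fibers over a C-space. Inductively choose locally finite open covers $\mathcal U_n$ and, for $U\in\mathcal U_n$, global sections $\xi_U$ such that $\norm{\xi_U}>1/2$ on $U$, and $|\bra{\xi_U,\xi_{U'}}|<8^{-n}$ on $U\cap U'$ whenever $U'\in\mathcal U_m$ with $m<n$. This is possible because only finitely many earlier sets $U'$ meet a small neighborhood of a given point, and the fiber at that point contains a unit vector orthogonal to the corresponding $\xi_{U'}$.

Take disjoint refinements $\mathcal U'_n$ which together cover $X$. The $\xi_U$ define a section $\xi_n$ over the union of $\mathcal U'_n$. For a partition of unity $(f_n)$ subordinate to these unions,
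\[ \Bigl\lVert\sum f_n^{1/2}\xi_n\Bigr\rVert^2\ge\frac14-2\sum(n-1)8^{-n}>0.\qedhere \]
\end{proof}

\sub{Proof of Theorem \ref{T2}(c).}
Let $X$ be compact, and let $\tau_0,\tau_1$ be adapted trivializations. Pull everything back to $X\times[1,\infty)$, and put $\eps=1/t$. It suffices to construct a family $g$ of unitaries on $\H$ such that
\begin{itemize}
\item[(i)] $\tau_1g\tau_0^{-1}$ is norm continuous;
\item[(ii)] as $t\to\infty$, both $|\partial g|\to0$ and $g\zeta\to\zeta$ for every section $\zeta$, uniformly on $X$.
\end{itemize}
Indeed, put $g=1$ at $t=\infty$. Then $\tau_1g$ is an adapted trivialization over $X\times[1,\infty]$. At $t=1$ it differs from $\tau_0$ by a norm continuous family of unitaries, which is null-homotopic.

Choose cutoffs $k^-\ll k\ll k^+$ with sufficiently small defects and with $k^-\ge P_N$, where $N\ge\max(t,N_\eps)$. Lemma \ref{l:cut}, with $c=(k^+-k^-)^{1/2}$, gives a projection $p$ which is norm continuous in both trivializations. For $i=0,1$, apply Lemma \ref{l:copy}(b) in the trivialization $\tau_i$, with $c=(1-k^-)^{1/2}$ and $q=1-p$. We get unitaries $u_i\colon\Ran(1-p)\oplus S\to S$. Then
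\[ \Phi=1_{\Ran p}\oplus u_1^*u_0 \]
is a unitary on $H\oplus S\oplus S$ with defect $O(1/t)$. It is the identity on $\Ran P_N$. It is norm continuous if we use $\tau_0$ in the domain and $\tau_1$ in the target; for the first summand, recall that the entries of $p$ involving $H$ lie in $\K$.

It remains to remove the copies of $S$. Work in $\tau_i$. Since $X$ is compact, all the $\pi_x(A)$ together with $K(H)$ generate a separable C*-algebra $\mathfrak A$. Let $\Sigma$ be a representation of $\mathfrak A$ with kernel $K(H)$, on a space $E$. Voiculescu's theorem gives an isometry $V\colon E^\infty\otimes\ell^2\to H$ intertwining $\Sigma^\infty\otimes1$ with the identity representation of $\mathfrak A$ modulo compact operators.

Let $\xi(t)$ be a path of unit vectors in $\ell^2$ tending weakly to $0$, and put $V_t=V(\,\cdot\otimes\xi(t))$. Then $V_t^*\to0$ strongly. The defect of $V_t$ with respect to $(\Sigma\circ\pi_x)^\infty$ and $\pi_x$ tends to $0$ uniformly on $X$, since the $\pi_x(a_j)$ form a relatively compact set. The family $\Sigma\circ\pi_x$ is norm continuous and has kernel $J_x$. So Lemma \ref{l:patch} gives a norm continuous isometry $S\to E^\infty$ with defect less than $1/t$.

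Apply Lemma \ref{l:shift} to the composition of this isometry with $V_t$. We obtain unitaries $U_i\colon H\oplus S\oplus S\to H$, norm continuous in $\tau_i$, such that $|\partial U_i|\to0$ and $U_i\zeta\to\zeta$ for every section $\zeta$ of $\H$, uniformly on $X$. The family $g=U_1\Phi U_0^*$ satisfies (i) and (ii). \qed

\section{Applications of Theorems \ref{T1} and \ref{T2}}\label{s:appl}

\sub{Proof of Theorem \ref{T4}.}
Put $J=\rho^{-1}(K(H))$, and let $\rho_i$ be the irreducible summand of $\rho$ on $H_i$. By Voiculescu's theorem \cite{Vo}, a representation on $H$ lies in $\O$ if and only if it has the same kernel as $\rho$, the same ideal $J$, and the same representation on the essential subspace of $J$ up to unitary equivalence. Such a representation is unitarily equivalent to $\rho$ modulo compact operators, so it is semisplit.

Choose self-adjoint $z_i\in J$ such that $\rho_i(z_i)$ is the projection onto a unit vector $\zeta_i$ and $\rho_j(z_i)=0$ for $j\neq i$. The Grassmannian of $m$-planes in $H$ is a model of $BU(m)$. So we have a continuous map
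\[ \mu\colon\O\to\prod_iBU(m_i),\qquad\rho'\mapsto(\Ran\rho'(z_i))_i. \]
The target is simply connected. It is therefore enough to show that $\mu$ is bijective on free homotopy classes of maps from a sphere $X$.

Let $\V=(\V_i)$ be Hermitian vector bundles of ranks $m_i$ over $X$. Let $S$ carry a constant representation of infinite multiplicity with kernel $J$. The Hilbert bundle
\[ \H_\V\oplus S,\qquad\H_\V=\bigoplus_iH_i\otimes\V_i, \]
carries a locally constant family of representations whose fibers are unitarily equivalent to a point of $\O$. By Theorem \ref{T2}(b) it defines a map $f_\V\colon X\to\O$. By Theorem \ref{T2}(c), the homotopy class of $f_\V$ depends only on the isomorphism classes of the $\V_i$. Clearly $\mu f_\V$ classifies $\V$.

Conversely, let $f\colon X\to\O$ be continuous, and put $\V_i=\Ran f(z_i)$. Since $\ker f_x=\ker\rho$, the formula $\rho_i(a)\zeta_i\otimes v\mapsto f_x(a)v$ defines an isometric intertwining embedding $\H_\V\to X\times H$. Consider the continuous subfield of $H\oplus S$ over $X\times[0,1]$ with fibers
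\[ \H_\V\oplus S\quad(t=0),\qquad H\oplus S\quad(0<t<1),\qquad H\oplus0\quad(t=1). \]
It is trivial by \cite[Theorem 5]{DD}. All its fibers carry representations approximately unitarily equivalent to $\rho$, so this family is orbit continuous. Theorem \ref{T2}(a) turns it into a homotopy in $\O$. By Theorem \ref{T2}(c), the ends of this homotopy are homotopic to $f_\V$ and to $f$. \qed

\sub{Proof of Theorem \ref{T5}.}
Take $A=C[-\infty,+\infty]$ and $\pi_x(f)=f(\A_x)$. This is a family of representations, since the bounded transform is graph-to-strong continuous \cite[Proposition 2.1]{Pr}. A trivialization is adapted to $\pi$ exactly when it makes $\A$ Riesz continuous. So (a) is a special case of Theorem \ref{T2}(b).

In case (b), let $f\in A$ and $m=\max\{|f(-\infty)|,|f(+\infty)|\}$. Since $\A_x$ is unbounded in both directions, $s_\infty(f(\A_x))\ge m$. Hence $s_k(f(\A_x))=s_k(g(\A_x))$ for all $k$, where $g=\max(|f|,m)$. But $g(-\infty)=g(+\infty)$, so $g(\A_x)$ is norm continuous wherever $\A$ is graph continuous. Theorem \ref{T1} applies. \qed

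\sub{Semibounded operators.}
Rellich's example \cite[Example V-4.14]{Kato} is a graph continuous path $B_t$, $t\ge0$, of positive or essentially positive operators with compact resolvents, whose lowest eigenvalue tends to $-\infty$ as $t\to0^+$, while $B_0$ is bounded below. Put $\A_t=(-1_H)\oplus B_t$. These operators are Fredholm and neither essentially positive nor essentially negative. If $f$ is supported far enough to the left and $f(-\infty)=1$, then $\norm{f(\A_t)}$ is discontinuous at $t=0$. So no trivialization makes this path Riesz continuous.

\section{Proof of Theorem \ref{T3}}

\sub{Part (a).}
The group $\Gamma=SL_3(\mathbb Z)$ has property (T) \cite{BHV}. It is generated by two elements $g_1,g_2$, an elementary matrix and a cyclic permutation matrix. Its finite quotients provide pairwise inequivalent finite-dimensional irreducible representations $\rho_n$ on spaces $H_n$, $n\ge1$. Write $\rho_n(g_j)=\exp(ih_{j,n})$ with $h_{j,n}$ self-adjoint and uniformly bounded. Let $L$ be the Hopf line bundle over $S^2$, and put
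\[ \H=\bigoplus_nH_n\otimes L^{\otimes n},\qquad T=\bigoplus_n(h_{1,n}+ih_{2,n})\otimes1. \]
Any local unitary trivialization of $L$ makes $T$ constant.

Suppose that some global trivialization makes $T$ norm continuous. Then it does the same for the family of representations $\pi=\bigoplus\rho_n\otimes1$ of $\Gamma$. Let $\Gamma$ act on the Hilbert--Schmidt operators $H_n\to H$ by $v\mapsto\pi_x(g)v\rho_n(g)^{-1}$, and let $Q_n(x)$ be the projection onto the invariant vectors. By Schur's lemma, $\Ran Q_n$ is a line bundle isomorphic to $L^{\otimes n}$.

By property (T), a single element of the full group C*-algebra acts as the projection onto invariant vectors in every representation. Approximating it by elements of the group ring, we see that the maps $x\mapsto Q_n(x)$ are equicontinuous in $n$.

Choose points $x_1,\dots,x_r$ such that for every $x$ there is $i$ with $\norm{Q_n(x)-Q_n(x_i)}<1/2$ for all $n$. Choose unit vectors $v_{n,i}\in\Ran Q_n(x_i)$. The positive $r\times r$ matrices
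\[ G_n(x)=\bigl(\bra{Q_n(x)v_{n,j},v_{n,i}}\bigr)_{i,j} \]
have rank one and norm between $1/4$ and $r$, and they are equicontinuous. The map $v\mapsto(\bra{v,v_{n,i}})_i$ identifies $\Ran Q_n$ with $\Ran G_n$. By the Arzel\`a--Ascoli theorem, two of the maps $\Ran G_n\colon S^2\to\C P^{r-1}$ are uniformly close, hence homotopic. So $L^{\otimes m}\cong L^{\otimes n}$ for some $m\ne n$, a contradiction. \qed

\sub{Part (b).}
A family of pairwise unitarily equivalent representations is orbit continuous. So one direction follows from Theorem \ref{T2}(a).

Suppose that $\rho=\bigoplus\rho_n$, acting on $H=\bigoplus H_n$, is not semisplit, and put $J=\rho^{-1}(K(H))$. For a set of indices $I$, let $\rho_I$ and $H_I$ be the corresponding sums. We claim that there are $\eps>0$ and finite intervals $I_1<I_2<\cdots$ such that
\begin{equation}\label{e:far}
|\theta-\rho_{I_j}|\ge2\eps\quad\text{for every ucp map $\theta\colon A\to B(H_{I_j})$ vanishing on $J$.}
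\end{equation}
Otherwise, for every $\eps$ there is $n$ such that each $\rho_{[n,m]}$ is within $2\eps$ of a ucp map vanishing on $J$. Extend these maps to $H$ using a state of $A/J$, and take a point-weak* cluster point as $m\to\infty$. It vanishes on $J$, and it is within $2\eps$ of $\rho$ modulo compact operators. Liftable ucp maps from $A/J$ to the Calkin algebra form a point-norm closed set \cite{Ar}. So $\rho$ would be semisplit.

For each $j$ there is $N_j$ such that no isometry $V\colon H_{I_j}\to H$ satisfies both
\begin{equation}\label{e:noV}
P_{N_j}V=0\qquad\text{and}\qquad|V^*\rho V-\rho_{I_j}|<\eps.
\end{equation}
Indeed, a cluster point of such maps $V^*\rho V$, as $N_j\to\infty$, would vanish on $J$ and contradict \eqref{e:far}.

Put $M_j=N_j\dim H_{I_j}$, and let $X$ be the one-point compactification of the disjoint union of the spaces $\C P^{M_j}$. This is a compact metrizable C-space. Let $L$ be the tautological line bundle over $\C P^{M_j}$. Trivialize $(H_{I_j}\otimes L)\oplus H_{>I_j}$ with fiber $H_{I_j}\oplus H_{>I_j}$, and transport $(\rho_{I_j}\otimes1)\oplus\rho_{>I_j}$ by this trivialization. Adding $\rho_{<I_j}$, we get representations $\pi_x$ on $H$ for $x\in\C P^{M_j}$. Put $\pi_\infty=\rho$. The resulting family is strongly continuous, and all its fibers are unitarily equivalent to $\rho$.

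Suppose that it has an adapted trivialization $u$. We may assume that $u_\infty=1$. Then $|u_x\pi_xu_x^*-\rho|<\eps$ on $\C P^{M_j}$ for large $j$. Each unit vector $\ell\in L_x$ defines an isometry
\[ V_\ell\colon H_{I_j}\to H,\qquad\zeta\mapsto u_x(\zeta\otimes\ell), \]
and $|V_\ell^*\rho V_\ell-\rho_{I_j}|<\eps$. The map $\ell\mapsto P_{N_j}V_\ell$ is a continuous odd map $S^{2M_j+1}\to\C^{M_j}$. By the Borsuk--Ulam theorem it has a zero. This gives an isometry satisfying \eqref{e:noV}, a contradiction. \qed

\end{document}
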